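\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Burning in Hamming Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \emph{burning number} $b(G)$ of a graph $G$ is the least integer $b$ such that $V(G)$ can be covered by balls of radii $0,1,\dots,b-1$. The \emph{Hamming graph} $H(n,q)$ has as vertices the words of length $n$ over $q$ symbols, two words being adjacent when they differ in one coordinate. Alon determined $b(H(n,2))$ in 1992. For $q\ge3$, the best known bounds, due to Tokushige, differ by about $q/2$.

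We prove that
$$
b(H(n,q))=\min\left\{n+1,\ \left\lfloor\Big(1-\frac1q\Big)n+\frac{q+1}{2}\right\rfloor\right\}
$$
for every $n$, provided that $q=3$ or $q$ exceeds an absolute constant. For the finitely many other values of $q$, the formula is correct up to an absolute additive constant.

The upper bound is Tokushige's. The lower bound comes from a colouring of the coordinates with small discrepancy, followed by a repair that removes the rounding errors.
\end{abstract}

\hrule

\section{Introduction}

Suppose that a message has to reach every processor of a network. In each round, the informed processors pass it to their neighbours, and an outside sender delivers it to one more processor. After $b$ rounds, the copy delivered in round $j$ has travelled a distance $b-j$. Finding the fastest schedule is therefore a covering problem.

\begin{definition}
The \emph{burning number} $b(G)$ is the least $b$ for which there are vertices $c_1,\dots,c_b$ such that every vertex of $G$ is within distance $b-j$ of $c_j$ for some $j$.
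\end{definition}

Alon \cite{alon} studied this parameter on hypercubes in 1992 and proved that $b(Q_n)=\lceil n/2\rceil+1$. Its present name is due to Bonato, Janssen and Roshanbin \cite{bjr}. The hypercube is the binary case of the \emph{Hamming graph} $H(n,q)$, the Cartesian product of $n$ copies of $K_q$. Tokushige \cite{tok1} showed in 2024 that $b(H(n,q))=(1-1/q)n+O(\sqrt{n\log n})$ for fixed $q$. He then extended Alon's method to $q$ symbols and obtained the following bounds.

\begin{theorem}[\cite{tok2}]\label{known}
For $n\ge1$ and $q\ge3$,
$$
\left\lfloor\Big(1-\frac1q\Big)n\right\rfloor+1\le b(H(n,q))\le\left\lfloor\Big(1-\frac1q\Big)n+\frac{q+1}{2}\right\rfloor .
$$
\end{theorem}

To our knowledge, this gap had not been closed for any $q\ge3$.

\begin{problem}\label{prob}
Determine $b(H(n,q))$ for $q\ge3$.
\end{problem}

\subsection{Results}

We solve Problem~\ref{prob} in every dimension for all but finitely many alphabet sizes.

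\begin{theorem}\label{main}
There is an absolute constant $q_0$ such that, if $q=3$ or $q\ge q_0$, then for every $n\ge1$,
\begin{equation}\label{formula}
b(H(n,q))=\min\left\{n+1,\ \left\lfloor\Big(1-\frac1q\Big)n+\frac{q+1}{2}\right\rfloor\right\}.
\end{equation}
\end{theorem}

For these $q$, in particular, the trivial bound $n+1$ is attained exactly when $n\le\binom q2$. For $q=2$, formula \eqref{formula} is Alon's theorem. For $q<q_0$, the bounds of Theorem~\ref{known} differ by at most $q_0/2$. This gives the following.

\begin{corollary}
The two sides of \eqref{formula} differ by at most an absolute constant, over all $n\ge1$ and $q\ge2$.
\end{corollary}

The constant $q_0$ given by our proof is very large. We expect \eqref{formula} to hold for $4\le q<q_0$ too, but we do not prove this.

\subsection{Proof Techniques}

To bound the multipacking number of $Q_n$, Rajendraprasad, Sani, Sasidharan and Sen \cite{rsss} regard a list of vertices as a set system on the coordinates. Spencer's theorem \cite{spencer} then supplies a colouring, that is, a vertex, whose distance to every listed vertex is average up to a square-root error. We apply this idea to the centres of the balls, with $q$ colours.

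The earlier proofs of Alon and Tokushige also colour the coordinates, using the Beck--Spencer lemma \cite{bs} and a multicolour version of it. They incur an error of about $j$ on the $j$-th centre, which uses up all the room that the shrinking radii provide. A square-root error leaves room to spare on the late centres. We spend that room on treating the first $q$ centres exactly.

Our rounding lemma combines the floating variables of Beck and Fiala \cite{bf} with the eigenvector approach to partial colouring of Larsen \cite{larsen}. Bansal \cite{bansal} gave a related way of adding concentration to iterated rounding. After rounding, we repair the remaining errors with a random matching. There are two cases, according to whether an early centre often repeats a symbol of a previous one.

\subsection{Related Results}

Tanaka and Tokushige \cite{tt} bounded the burning numbers of Hamming graphs, Johnson graphs and halved cubes through their eigenpolytopes. A two-player version of burning on $Q_n$ is studied in \cite{game}. Jaber and Kumar \cite{jk} applied Spencer's theorem to another problem about covering $\mathbb F_2^n$ with Hamming balls.

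For connected graphs in general, Norin and Turcotte \cite{nt} proved that $b(G)\le(1+o(1))\sqrt{|V(G)|}$. For the approximability of $b(G)$, see Martinsson \cite{mart}.

\subsection{Terminology}

We write $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$. A word $c\in[q]^n$ \emph{uses} the symbol $c(u)$ at the coordinate $u$.

Suppose that each of finitely many positions $u$ has a finite set of options. A \emph{fractional choice} $z$ assigns a probability vector $z_u$ on the options to each position. Let $S_u(z)$ be the support of $z_u$, and call $u$ \emph{floating} if $|S_u(z)|\ge2$. The \emph{face} $F(z)$ consists of all $z'$ with $S_u(z')\subseteq S_u(z)$ for every $u$. Its dimension is
$$\dim z=\sum_u(|S_u(z)|-1).$$
We call $z$ \emph{integral} if $\dim z=0$. There are at most $\dim z$ floating positions, and their supports have total size at most $2\dim z$.

If a polytope is cut out of a face by linear equations and inequalities, then at any vertex $z$ of it at least $\dim z$ of these constraints are tight. Otherwise the polytope would contain a segment through $z$.

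A \emph{score} is a function $f(z)=\sum_{u,a}f(u,a)z_u(a)$ with all $f(u,a)\in[0,1]$. When the positions are coordinates and the options are symbols, we speak of \emph{fractional words}.

\section{Proof of Theorem \ref{main}}

Given words $c_1,\dots,c_m$, let $a_j(x)$ be the number of coordinates at which $x$ agrees with $c_j$. It extends to the score $a_j(z)=\sum_u z_u(c_j(u))$. For an integer $s\ge0$, call a word $x$ an \emph{escape} if
$$a_j(x)\le s+j-1\qquad\text{for all }j.$$
Let $E(q,s)$ be the statement that every finite sequence of words in $[q]^n$ has an escape when
$$n=qs+\binom q2=\sum_{k=1}^q(s+k-1).$$

\begin{observation}\label{obs}
If $E(q,s)$ holds, then $b(H(n,q))\ge n-s+1$ for every $n\le qs+\binom q2$.
\end{observation}

Indeed, pad the centres to length $qs+\binom q2$, take an escape, and delete the added coordinates. The resulting word has distance more than $n-s-j$ from $c_j$, so it is unburned after $n-s$ rounds.

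In proving $E(q,s)$ we may lengthen the sequence at will. We may also rename the symbols at each coordinate in order of first appearance. Then
\begin{equation}\label{normal}
c_j(u)\le j,\quad\text{with equality if and only if }c_1(u),\dots,c_j(u)\text{ are distinct.}
\end{equation}
Suppose that $g_1,\dots,g_q\ge0$ have sum at least $|U|>0$. By \eqref{normal}, if every coordinate in $U$ takes the symbol $k$ with probability proportional to $g_k$, then
\begin{equation}\label{levels}
U\text{ contributes at most }\max_{k\le\min\{j,q\}}g_k\text{ to }a_j.
\end{equation}

The ternary case needs only a small addition to the Beck--Spencer argument, so we treat it first.

\begin{proposition}\label{ternary}
$E(3,s)$ holds for every $s\ge0$.
\end{proposition}

\begin{proof}
Put $g_1=s+\frac13$ and $g_j=s+\frac43$ for $j\ge2$. Say that $z$ is \emph{$\ell$-good} if $a_j(z)\le g_j$ for $j\le\ell$, and $a_j\le s+j-1$ throughout $F(z)$ for $j>\ell$. Since $g_1+g_2+g_3=n$, an $m$-good fractional word exists by \eqref{levels}. Any integral point in the face of a $0$-good one is an escape.

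Let $z$ be $\ell$-good with $\ell\ge1$. Minimise $a_\ell$ over the points of $F(z)$ satisfying $a_j\le g_j$ for all $j<\ell$, and let $z'$ be an optimal vertex. Then $\dim z'\le\ell-1$ and $a_\ell(z')\le g_\ell$. If $z'$ is $(\ell-1)$-good, we continue with it.

Otherwise $c_\ell(u)\in S_u(z')$ for at least $s+\ell$ coordinates $u$. At most $\lfloor g_\ell\rfloor$ of them are not floating, and at most $\ell-1$ are floating. Hence $\ell\ge2$ and both bounds are attained. So every floating coordinate has exactly two symbols in its support, one of which is $c_\ell(u)$, and these latter symbols have total mass at most $\frac13$.

Choose the other symbol at each floating coordinate. The resulting word $x\in F(z)$ has $a_j(x)\le g_j+\frac13$ for $j\le\ell$. Thus $a_1(x)\le s$ and $a_j(x)\le s+1$ for $2\le j\le\ell$, and $x$ is an escape.
\end{proof}

\subsection{Lower bound}

We need two tools. The first rounds a fractional choice while controlling two kinds of scores. Those of the first kind, called \emph{guards}, must end in prescribed intervals. Those of the second kind form a list, and their error may grow slowly along the list. A guard $h$ with interval $I_h$ is \emph{at risk at $z$} if $h(F(z))\not\subseteq I_h$.

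\begin{lemma}\label{round}
For all $\delta,\varepsilon\in(0,1)$ there is a constant $C$ with the following property. Let $y$ be a fractional choice, let $f_1,f_2,\dots$ be finitely many scores, and let finitely many guards be given. Suppose that, for each $z\in F(y)$, at most $(1-\delta)\dim z$ guards $h$ are at risk at $z$ and satisfy $h(z)=h(y)$. Then there is an integral $x\in F(y)$ such that $h(x)\in I_h$ for every guard $h$, and
$$f_i(x)\le f_i(y)+\varepsilon i+C\qquad\text{for every }i.$$
\end{lemma}

\begin{proof}
Call $z\in F(y)$ \emph{admissible} if $h(z)=h(y)$ for every guard at risk at $z$. Then $y$ is admissible. At an admissible $z$, at most $(1-\delta)\dim z$ guards are at risk. In particular, an admissible integral point satisfies all the guards.

Put $\eta=\delta/6$. Let $z$ be admissible with $\dim z\le N$, and put $\Delta=\sqrt{8N/\varepsilon}\,/\eta$. We claim that there is an admissible $z'\in F(z)$ with $\dim z'\le N/2$ and
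\begin{equation}\label{halve}
\begin{aligned}
f_i(z')&=f_i(z)&&\text{for }i\le\eta N,\\
f_i(z')&\le f_i(z)+\Delta&&\text{for }\eta N<i\le2N/\varepsilon .
\end{aligned}
\end{equation}

Let $T$ be the Euclidean space spanned by differences of points of $F(z)$. Each $f_i$ has squared norm at most $2N$ on $T$. So the quadratic form
$$Q(w)=\sum_{i\le2N/\varepsilon}f_i(w)^2$$
on $T$ has trace at most $4N^2/\varepsilon$. Let $H$ be spanned by its eigenvectors with eigenvalue at most $4N/(\varepsilon\eta)$. Then $H$ has codimension at most $\eta N$ in $T$. If $z'\in F(z)$ and $z'-z\in H$, then $\|z'-z\|^2\le2N$, and therefore
$$Q(z'-z)\le\frac{8N^2}{\varepsilon\eta}=\eta N\Delta^2.$$
Hence at most $\eta N$ of the inequalities in \eqref{halve} are tight at such a point.

Among the admissible points of $F(z)\cap(z+H)$ satisfying \eqref{halve}, one of which is $z$, choose $z'$ of least dimension $D$. Consider the polytope of points in $F(z')\cap(z+H)$ that satisfy \eqref{halve} and have $h=h(y)$ for every guard at risk at $z'$. All its points are admissible, since passing to a smaller face puts no new guard at risk. Its vertices have dimension at most $(1-\delta)D+3\eta N$. By minimality, $D\le3\eta N/\delta=N/2$. This proves the claim.

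Starting from $y$, apply the claim with $N$ running down through the powers of $2$, until an integral point is reached. The score $f_i$ is unchanged while $N\ge i/\eta$. The steps with $\varepsilon i/2\le N<i/\eta$ increase it by $O_{\delta,\varepsilon}(\sqrt i)$ in total, because the values of $\Delta$ decrease geometrically. Once $N<\varepsilon i/2$, fewer than $\varepsilon i/2$ positions are floating, so all later steps together increase it by at most $\varepsilon i/2$. The lemma follows.
\end{proof}

The second tool is proved by a standard switching argument.

\begin{lemma}\label{match}
For all $A\ge1$ and $\varepsilon>0$ there is a constant $C$ with the following property. Consider a bipartite graph with $N$ vertices on each side and minimum degree at least $3N/4$. Let $E_1,E_2,\dots$ be sets of edges, each with at most $A$ edges at any left vertex. Then some perfect matching has at most $\varepsilon i+C$ edges in $E_i$ for every $i$.
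\end{lemma}

\begin{proof}
Perfect matchings exist by Hall's theorem. Suppose that one contains the edges $e_1,\dots,e_h$, where $h\le N/4$ and $e_h=uv$. It has at least $N/2-h\ge N/4$ further edges $u'v'$ such that $uv'$ and $u'v$ are edges of the graph. Replacing $uv,u'v'$ by $uv',u'v$ gives a perfect matching that contains $e_1,\dots,e_{h-1}$ and determines the original one. By induction, a uniformly random perfect matching contains $h\le N/4$ given edges with probability at most $(4/N)^h$. So it has at least $h$ edges in $E_i$ with probability at most
$$\binom Nh A^h(4/N)^h\le\frac{(4A)^h}{h!}.$$
Only the indices with $\varepsilon i+C<N$ matter. For these, take $h=\lfloor(\varepsilon i+C)/4\rfloor$. The resulting bounds have sum less than $1$ if $C$ is large.
\end{proof}

For the next two lemmas, let $s\ge1$ and $n=qs+\binom q2$, and fix a sequence satisfying \eqref{normal}. For $0\le t\le q-1$, put
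$$D_t=\{u: c_{q-t}(u)<q-t\}.$$
These sets shrink as $t$ grows, and $D_{q-1}=\emptyset$. Outside $D_t$ we have $c_k(u)=k$ for all $k\le q-t$. Let $\gamma$ be the largest $t$ with $|D_t|\ge2t^2$.

When $\gamma$ is large, the repeated symbols give some spare capacity.

\begin{lemma}\label{many}
There is a constant $\gamma_0$ such that an escape exists whenever $\gamma\ge\gamma_0$ and $q$ is sufficiently large.
\end{lemma}

\begin{proof}
Put $\delta=1/3000$, $A=3/\delta$ and $K=\lfloor\gamma/10\rfloor$. We take $\gamma_0$ large in terms of these two constants $\delta$ and $A$.

\emph{Step 1: dividing the coordinates and the words.}
Choose disjoint sets $X_1,\dots,X_\gamma\subseteq D_\gamma$ with $|X_t|=t+1$, and let $X$ be their union. If $\gamma>q/500$, put $Y=Z=R=\emptyset$.

Otherwise let $Y=D_{\gamma+1}\setminus X$, so that $|Y|\le3\gamma^2$. Choose a set $Z_0$ of $Aq$ coordinates outside $X\cup Y$. Call a symbol \emph{blocked} at a coordinate if one of $c_{q-\gamma},\dots,c_{q+K}$ uses it there. At most $2\gamma$ symbols are blocked at each coordinate. Let $R$ consist of all $k$ with $\gamma<k<q-\gamma$ that are blocked at no more than $Aq/10$ coordinates of $Z_0$. This last condition excludes at most $20\gamma$ symbols, so $q-|R|\le23\gamma$. Choose $Z\subseteq Z_0$ with $|Z|=A(|R|-1)$, which is at least $0.9Aq$.

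In either case, put $U=[n]\setminus(X\cup Y\cup Z)$ and $p=q-|R|$. Then $\gamma\le p\le500\gamma$. Call $c_j$ \emph{rigid} if $j\in R$, a \emph{front} word if $j\le q+K$ and $j\notin R$, and a \emph{tail} word if $j>q+K$. There are $p+K$ front words.

Until Step 5 we work only on the coordinates outside $Z$, and $a_j$ counts only these. The options at a coordinate are the symbols used there by at most one rigid word. Write $\sigma_j(z)=s+j-a_j(z)$.

\emph{Step 2: a fractional word with spare capacity.}
Let $\kappa=\gamma/(2p)\le\frac12$. We construct a fractional word $y^0$ with
\begin{equation}\label{bench}
\begin{aligned}
a_k(y^0)&\le s+k-1-A&&\text{for rigid words},\\
\sigma_j(y^0)&\ge1+\kappa&&\text{for front words},\\
\sigma_j(y^0)&\ge1+\kappa+(j-q)/2&&\text{for tail words}.
\end{aligned}
\end{equation}

On $X_t$, let $y^0$ be uniform on $\{q-t,\dots,q\}$. This contributes at most $1$ to each $a_j$. It contributes nothing if $j\le q-t$, because $X_t\subseteq D_t$. So $X$ contributes at most $(\min\{j,q\}-q+\gamma)_+$ to $a_j$.

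On $Y$, let $y^0$ be uniform on the options used by no front word. If $Y\ne\emptyset$, there are at least $q/2-24\gamma\ge0.45q$ of them at each coordinate. So $Y$ contributes at most $3\gamma^2/(0.45q)\le\gamma/70$ to each $a_j$. For a tail word this is at most $(j-q)/7$. Let $e_k$ be the contribution of $Y$ to a rigid word $c_k$. Then $\sum_{k\in R}e_k\le|Y|$.

For $k\in[q]$, let $\bar g_k=s+k-1-(k-q+\gamma)_+$. This sequence is non-decreasing, and its sum is $n-\gamma(\gamma+1)/2=n-|X|+\gamma$. Put
$$
g_k=\begin{cases}\bar g_k-A-e_k&\text{if }k\in R,\\ \bar g_k-\kappa&\text{if }k\notin R.\end{cases}
$$
These numbers are non-negative, since $\bar g_k\ge1$ always and $\bar g_k>\gamma$ for $k\in R$. Their sum is at least
$$n-|X|+\gamma-\gamma/2-A|R|-|Y|\ge|U|+\gamma/2-A\ge|U|.$$
On $U$, give the symbol $k$ probability proportional to $g_k$. A rigid word $c_k$ is constantly $k$ on $U$, so it receives at most $g_k$ there. By \eqref{levels}, any other word $c_j$ receives at most $\bar g_{\min\{j,q\}}-\kappa$. Adding the three contributions gives \eqref{bench}.

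\emph{Step 3: making the supports light.}
Maximise $\sum_{\text{front}}\log\sigma_j(z)$ over all fractional words $z$ with $\sigma_j(z)>0$ for front words, subject to
$$
a_k(z)\le s+k-1-A\quad\text{(rigid)},\qquad \sigma_j(z)\ge(j-q)/2\quad\text{(tail)}.
$$
The point $y^0$ is feasible, so an optimum $y$ exists. The constraints are linear. Hence the Karush--Kuhn--Tucker conditions give numbers $\lambda_j\ge0$ such that $y$ minimises $\sum_j\lambda_ja_j$ over all fractional words. Here $\lambda_j=1/\sigma_j(y)$ for front words, and any other $\lambda_j$ is zero unless its constraint is tight at $y$.

In particular, $\sum_j\lambda_j(\sigma_j(y^0)-\sigma_j(y))\le0$. By \eqref{bench}, the term of a rigid word is non-negative, that of a tail word is at least $(1+\kappa)\lambda_j$, and that of a front word is at least $(1+\kappa)\lambda_j-1$. Therefore
$$\Lambda:=\sum_{j\notin R}\lambda_j\le\frac{p+K}{1+\kappa}.$$

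Define the \emph{weight} of a symbol $a$ at $u$ to be the sum of $\lambda_j$ over all $j$ with $c_j(u)=a$. Every symbol in $S_u(y)$ has minimum weight among the options at $u$. At least $p$ options are used by no rigid word, and their weights sum to at most $\Lambda$. So every symbol in $S_u(y)$ has weight at most
\begin{equation}\label{light}
\frac{\Lambda}{p}\le\frac{p+\gamma/10}{p+\gamma/2}\le1-2\delta .
\end{equation}

\emph{Step 4: rounding.}
We use the following guards:
\begin{itemize}
\item $a_j$ for each front word, with interval $(-\infty,s+j-1]$;
\item $a_k$ for each rigid word, with interval $[a_k(y)-A,\,a_k(y)+A]$;
\item the score $h=\sum_{k\in R}a_k$, with interval $(-\infty,h(y)+A]$.
\end{itemize}
Fix $z\in F(y)$. We count the guards that are at risk at $z$ and have the same value at $z$ as at $y$.

If a front word gives such a guard, then $c_j(u)\in S_u(z)$ for at least $s+j$ coordinates. Thus
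$$\sum_{u:\,c_j(u)\in S_u(z)}\big(1-z_u(c_j(u))\big)\ge s+j-a_j(y)=1/\lambda_j .$$
Multiply by $\lambda_j$ and sum over these words. By \eqref{light}, their number is at most
$$(1-2\delta)\sum_u\sum_{a\in S_u(z)}(1-z_u(a))=(1-2\delta)\dim z .$$
If a rigid word gives such a guard, its symbol lies in the support of more than $A$ floating coordinates. No option is used by two rigid words, so there are at most $2\dim z/A$ of these guards. Finally, $h$ can be such a guard only if $\dim z>A$. The total is at most $(1-2\delta+3/A)\dim z=(1-\delta)\dim z$.

Apply Lemma~\ref{round} with $\varepsilon=1/10$ and $f_i=a_{q+i}$. We obtain a word $x$ on $[n]\setminus Z$ that satisfies all the guards. For an absolute constant $C_1$, each tail word $c_j$ with $j=q+i$ has
$$a_j(x)\le s+j-i/2+i/10+C_1 .$$

\emph{Step 5: filling $Z$.}
Suppose that $Z\ne\emptyset$. For each $k\in R$, create $\lceil A+a_k(y)-a_k(x)\rceil$ slots with label $k$. This number lies between $0$ and $2A$, and is at most $s+k-1-a_k(x)$. By the guard $h$, there are at least $A|R|-A=|Z|$ slots in all. Keep exactly $|Z|$ of them.

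Join a coordinate of $Z$ to a slot if the label of the slot is not blocked at that coordinate. A slot has at most $Aq/10$ non-neighbours, and a coordinate has at most $4A\gamma$. Both numbers are at most $|Z|/4$. Let $E_i$ consist of the edges that join a coordinate $u$ to a slot with label $c_{q+i}(u)$. Take a perfect matching from Lemma~\ref{match}, with $2A$ in place of $A$ and with $\varepsilon=1/10$. Give each coordinate of $Z$ the label of its slot.

On $Z$ we have $c_k(u)=k$ for all $k<q-\gamma$, and no blocked symbol was chosen. So the front words gain no agreement, and each rigid word gains at most its number of slots. The tail word $c_{q+i}$ gains at most $i/10+C_2$, for an absolute constant $C_2$.

Whether or not $Z$ is empty, each tail word now has $a_j\le s+j-3i/10+C_1+C_2$. As $i>\gamma_0/10$, this is less than $s+j$. Hence we have an escape.
\end{proof}

When $\gamma$ is small there may be no spare capacity at all. We then group the coordinates into blocks on which the troublesome words behave identically, so that rounding costs these words nothing.

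\begin{lemma}\label{few}
For each fixed positive integer $\gamma_0$, an escape exists whenever $\gamma<\gamma_0$ and $q$ is sufficiently large.
\end{lemma}

\begin{proof}
Let $C$ be a positive integer that is valid in Lemma~\ref{round} for $(\delta,\varepsilon)=(\frac12,\frac1{10})$ and in Lemma~\ref{match} for $(A,\varepsilon)=(4,\frac1{10})$. Put
$$B=3C+2,\qquad K_0=2(B+\gamma_0),\qquad r=\gamma_0+K_0^2 .$$
Let $C'$ be a positive integer that is valid in Lemma~\ref{round} for $(\delta,\varepsilon)=(\frac12,\frac1{10r})$. Put
$$K_1=2(B+\gamma_0+rC'+r^2),\qquad L=r^2(r+1)^{K_1},\qquad M=2\gamma_0^2+(K_0+1)L .$$
None of these numbers depends on $q$ or $s$.

Call a coordinate \emph{regular} if it is not in $D_{\gamma_0}$. Fewer than $2\gamma_0^2$ coordinates are irregular. On the regular coordinates, $c_k$ is constantly $k$ for each $k\le q-\gamma_0$. Write the later words as $w_i=c_{q-\gamma_0+i}$ for $i\ge1$.

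Call the symbols $1,\dots,q-r$ \emph{low} and the other $r$ symbols \emph{high}. The \emph{type} of a regular coordinate $u$ is the vector $(\max\{w_i(u),q-r\})_{i\le K_1}$. There are at most $(r+1)^{K_1}$ types. Call $w_i$ \emph{critical} if $i<K_0$. A critical word is \emph{mixed} if it uses a low symbol on at least $L$ regular coordinates.

\emph{Step 1: layers.}
Choose disjoint sets $X_1,\dots,X_{r-1}$ of regular coordinates, where $X_t$ consists of $t$ coordinates of one type. We require that each mixed word use only low symbols on $K_0$ of the layers $X_t$ with $t\ge\gamma_0$. This can be arranged greedily. There are $K_0^2$ such layers to share out, and fewer than $r^2/2$ coordinates are ever taken. Any $L-r^2/2$ regular coordinates include $r$ of one type.

Assign the symbols $q-t+1,\dots,q$ bijectively to $X_t$. Let $q-r<j\le q-\gamma_0+K_1$. Then $c_j$ gains at most one agreement from each layer, and none if $t\le q-j$. Hence
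\begin{equation}\label{layers}
\text{the layers contribute at most }\min\{j,q\}-1-(q-r)\text{ to }a_j .
\end{equation}
For a mixed word this bound improves by $K_0$. The words with $j\le q-r$ gain nothing, and no word gains more than $r^2$.

\emph{Step 2: exceptional coordinates.}
Among the unassigned coordinates, set aside the irregular ones and those at which a critical word that is not mixed uses a low symbol. Split the rest into \emph{blocks} of $r$ coordinates of one type, setting aside fewer than $r$ coordinates of each type. Let $Y$ be the set of coordinates set aside, and $U$ the union of the blocks. Then $|Y|\le M$.

Assign symbols to $Y$ one coordinate at a time, under three rules. The symbol is used by no $c_j$ with $q-r<j\le q+10M$. It is used by at most one of $c_1,\dots,c_{q-r}$. None of $c_1,\dots,c_{q-r}$ gains an agreement twice. These rules exclude at most $r+10M+q/2+M<q$ symbols at each step. Thus $Y$ contributes nothing to $w_i$ for $i\le K_1$, and at most $i/10$ to any $w_i$.

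Choose exactly $|Y|$ indices $k\le q-r$, including all those for which $c_k$ gained an agreement on $Y$. Put $\beta_k=s+k-2$ for these indices, and $\beta_k=s+k-1$ for the other $k\le q-r$. Put $G=\sum_k\beta_k$ and $s'=s+q-r$. Then $0\le\beta_k\le s'$ and
$$|U|=n-\binom r2-|Y|=G+rs'.$$
Also $rs'\le G$, because $q$ is large.

\emph{Step 3: choosing the high blocks.}
Treat each block $P$ as a position with the two options \emph{high} and \emph{low}. Define scores by
$$
f_i(P,\text{high})=\frac{|\{u\in P:w_i(u)\text{ is high}\}|}{r},\qquad
f_i(P,\text{low})=\sum_{u\in P:\ w_i(u)\text{ is low}}\frac{\beta_{w_i(u)}}{G}.
$$
Let every block be high with probability $rs'/|U|$. Then each $f_i$ is at most $s'$, and the expected number of high blocks is $s'$. Use this number as the only guard, with interval $[s'-2,s'+2]$. If it has value $s'$ and is at risk, the dimension exceeds $2$. So Lemma~\ref{round} applies with $\delta=\frac12$. After changing at most two blocks, we have exactly $s'$ high blocks and
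\begin{equation}\label{select}
f_i\le s'+i/10+C+2 .
\end{equation}
Write this value of $f_i$ as $f_i^{+}+f_i^{-}$, the parts coming from high blocks and from low blocks.

\emph{Step 4: filling the low blocks.}
The low blocks contain exactly $G$ coordinates. At each of them, give the low symbol $k$ probability $\beta_k/G$. The agreement with $w_i$ is then $f_i^-$. For each $k$, take the number of occurrences of $k$ as a guard, with interval $[\beta_k-4,\beta_k+4]$. If this guard has value $\beta_k$ and is at risk at $z$, then $k$ is in the support of more than four floating coordinates. So there are at most $\dim z/2$ such guards. Lemma~\ref{round} gives an assignment in which $k$ occurs within $4$ of $\beta_k$ times, and $w_i$ has at most $f_i^-+i/10+C$ agreements.

Erase the surplus occurrences of each symbol, and create a slot for each missing occurrence. There are as many erased coordinates as slots, and at most four slots for each symbol. Refill the erased coordinates by Lemma~\ref{match}, applied to the complete bipartite graph. Now each low symbol $k$ occurs exactly $\beta_k$ times, and $w_i$ has at most $f_i^-+2(i/10+C)$ agreements on the low blocks.

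\emph{Step 5: filling the high blocks.}
On each high block, the options are the $r$ cyclic shifts of a fixed bijection onto the high symbols. If the shifts are uniform, the agreement with $w_i$ is $f_i^+$. For $i\le K_1$ it is $f_i^+$ for every choice of shifts, since each block has one type. Apply Lemma~\ref{round} with no guards, with $\varepsilon=1/(10r)$, and with the agreements divided by $r$ as scores. This gives shifts for which every $w_i$ has at most $f_i^++i/10+rC'$ agreements on the high blocks. Together with \eqref{select} and Step 4, we find that $U$ contributes to $w_i$ at most
\begin{equation}\label{blocks}
\begin{cases}
s'+3i/10+B&\text{if }i\le K_1,\\
s'+4i/10+B+rC'&\text{if }i>K_1 .
\end{cases}
\end{equation}

It remains to check that $a_j\le s+j-1$ for every word $c_j$. For $c_j=w_i$, recall that $j=q-\gamma_0+i$.
\begin{itemize}
\item If $j\le q-r$, the word has $\beta_j$ agreements on $U$, at most $s+j-1-\beta_j$ on $Y$, and none on the layers.
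\item Suppose that $q-r<j\le q-\gamma_0$, or that $c_j$ is critical and not mixed. Then $c_j$ is a constant high symbol on each block, so it has exactly $s'$ agreements on $U$. By \eqref{layers}, its total is at most $s+j-1$.
\item For a mixed word, the excess $3i/10+B$ in \eqref{blocks} is less than the saving $K_0$ in \eqref{layers}.
\item For $K_0\le i\le K_1$, the total is at most $s+q-1+3i/10+B$. This is at most $s+q-1+i-\gamma_0=s+j-1$.
\item For $i>K_1$, the total is at most $s'+i/2+B+rC'+r^2$. This is at most $s'+i-\gamma_0=s+j-r$.
\end{itemize}
So we have an escape.
\end{proof}

For the rest of the paper, given $n$ and $q$, let $s$ be the least non-negative integer with $n\le qs+\binom q2$. The right-hand side of \eqref{formula} equals $n-s+1$.

\textbf{Proof of the lower bound of Theorem \ref{main}.}
By Observation~\ref{obs}, it suffices to prove $E(q,s)$. For $q=3$ this is Proposition~\ref{ternary}. For large $q$ and $s\ge1$, it follows from Lemmas~\ref{many} and~\ref{few}.

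Finally, $E(q,0)$ follows from $E(q-1,1)$, as both concern words of length $\binom q2$. By \eqref{normal}, the word $c_1$ is constantly $1$. Replace each symbol $1$ in $c_2,c_3,\dots$ by $2$, and apply $E(q-1,1)$ to these words over the alphabet $\{2,\dots,q\}$. The resulting word has no agreement with $c_1$, and at most $j-1$ with $c_j$ for $j\ge2$. \qed

\subsection{Upper bound}

For completeness we include the short argument for Tokushige's bound.

\textbf{Proof of the upper bound of Theorem \ref{main}.}
If $s=0$, a single ball of radius $n$ covers the graph. If $s\ge1$, then $n>q(s-1)+\binom q2$, and in particular $n-s+1\ge q$. For $j\in[q]$, take the ball of radius $n-s+1-j$ around the constant word $jj\cdots j$. A word outside all these balls contains each symbol $j$ at most $s+j-2$ times. Its length is then at most $q(s-1)+\binom q2<n$, which is impossible. Hence $b(H(n,q))\le n-s+1$. \qed

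\end{document}
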